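\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\GL}{GL}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\ra}{\rightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bK}{\mathbf K}
\newcommand{\cH}{\mathcal H}
\renewcommand{\labelenumi}{\roman{enumi})}

\title{Linear series on moduli spaces of quiver representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

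\begin{document}

\begin{abstract}
For a moduli space $M$ of semistable complex representations of a quiver, we show that the base locus of the $k$-th power of the determinantal line bundle has codimension at least $3k$. In particular this power is globally generated once $k>\frac13\dim M$, whatever the quiver, the dimension vector and the stability condition. The main step is an error bound in Crawley-Boevey's asymptotic formula for homomorphisms from a general representation. We also prove Fujita's very ampleness conjecture for all coprime Kronecker moduli spaces and, for each dimension vector, for the projective moduli spaces of stable representations of all but finitely many acyclic quivers.
\end{abstract}

\maketitle

\section{Introduction}

Given a quiver $Q$, a dimension vector $d$ and a weight $\theta$, King \cite{king} uses geometric invariant theory to construct a moduli space $M$ of $\theta$-semistable representations. It carries a natural ample line bundle $L_\theta$, and semi-invariants of weight $k\theta$ give sections of $L_\theta^{k}$. Following Schofield \cite{schofield1}, such sections can be written as determinants: an auxiliary representation $V$ of suitable dimension defines a section which vanishes at $X$ exactly when $\Hom(V,X)\neq 0$. Some power of $L_\theta$ is globally generated, but the construction does not say which.

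Belmans, Damiolini, Franzen, Hoskins, Makarova and Tajakka \cite{bdfhmt} prove that any $k>\lambda\|d\|^2$ will do, where $\|d\|^2=\sum_i d_i^2$ and $-\lambda$ is the least eigenvalue of the Tits form. In their Remark 6.1.2 they say that one should expect better, and note that Fujita's conjecture predicts a bound which is linear in $n=\dim M$. Other bounds follow from work of Derksen and Makam \cite{dm} and Iwamasa \cite{iwamasa} on noncommutative rank. All of these are expressed in terms of the size of the representations, which is not controlled by $n$. For example, $\PP^2$ is a moduli space for the $3$-Kronecker quiver in each of the dimension vectors $(1,2),(2,5),(5,13),\dots$. On the moduli space of vector bundles on a curve, the quadratic bound of Popa and Roth \cite{poparoth} has recently been replaced by one which is linear in the rank \cite{theta}.

Fujita's conjecture \cite{fujita} concerns an ample line bundle $L$ on a smooth projective variety of dimension $n$ with canonical bundle $\omega$. It asserts that $\omega\otimes L^m$ is globally generated for $m\geq n+1$ and very ample for $m\geq n+2$. A proof of the first assertion has recently appeared \cite{openai}; we do not use it. It does not answer the question above, because $M$ is usually singular and $L_\theta^k$ is not of this adjoint form. The second assertion holds for surfaces \cite{reider} and for some special classes, such as projective bundles over curves \cite{dao}, and is open in general.

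We work over $\CC$ and prove the following.

\medskip

i) For any $Q$, $d$ and $\theta$, the base locus of $L_\theta^k$ has dimension at most $n-3k$. Hence $L_\theta^k$ is globally generated for all $k>n/3$ (Theorem \ref{base}). Oriented cycles and strictly semistable points are allowed.

\medskip

ii) Suppose that $Q$ is acyclic and that semistability coincides with stability. Then Fujita's very ampleness conjecture holds for every ample line bundle on $M$ if $Q$ is a Kronecker quiver, or if $n\geq 4\|d\|^2$ (Theorem \ref{fujita}). For a given $d$ with positive entries, the last condition excludes only finitely many quivers.

\medskip

The first result gives the linear bound expected in \cite{bdfhmt}. We do not claim that the constant $1/3$ is optimal, and when $n$ is large compared with the entries of $d$ the earlier bounds can be smaller. The second result has Fujita's exact constant, but it does not cover all quiver moduli: for quivers with more than two vertices, the range $n<4\|d\|^2$ is left open.

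The proof of i) compares two measures of the instability of a representation $X$. One is the dimension of $\Hom(V,X)$ for a general $V$ of dimension $\alpha$. The other is the largest value of the weight $\langle\alpha,-\rangle$ on a subrepresentation of $X$, which is the quantity tested by the Hilbert--Mumford criterion. Schofield \cite{schofield2} shows that they are equal when $X$ is general, and Crawley-Boevey \cite{cb} shows that they are asymptotically equal for every $X$. We prove that they differ by at most $\frac13\dim\Ext^1(X,X)$, independently of $\alpha$. Like these authors, we count the parameters in a homomorphism with a given image. The new step is to make the count for three independent homomorphisms at once; this is possible because triples of subspaces have no moduli. For the dimension vector $k\alpha$, the regularity lemma of Ivanyos, Qiao and Subrahmanyam \cite{iqs} makes the difference a multiple of $k$, so it vanishes when $k$ is large. Divisibility plays a similar role in \cite{dm} and \cite{theta}.

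For ii) we count parameters along a theta divisor, as Esteves and Popa \cite{ep} do for bundles on a curve. To reach the constant $n+2$ one must treat separately the subrepresentations which come close to destabilising for the adjoint weight. We show that they are rigid enough for the count to go through, since otherwise one could build a strictly semistable representation.

In $\S$\ref{sec prelim} we fix notation and state the results that we quote. The comparison of the two measures is made in $\S$\ref{sec defect} and applied to base loci in $\S$\ref{sec base}. Fujita's conjecture is treated in $\S$\ref{sec fujita}, which depends only on $\S$\ref{sec prelim}.

\section{Determinantal semi-invariants}\label{sec prelim}

\subsection{Representations of quivers}

Let $Q=(Q_0,Q_1,s,t)$ be a finite quiver. For $\alpha\in\NN^{Q_0}$ we write $\CC^\alpha$ for the graded space $\bigoplus_i\CC^{\alpha_i}$. The group $G_\alpha=\prod_i\GL(\alpha_i)$ acts on the space of representations
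\[ R_\alpha=\bigoplus_{a\in Q_1}\Hom(\CC^{\alpha_{s(a)}},\CC^{\alpha_{t(a)}}). \]
The Euler form is
\[ \langle\alpha,\beta\rangle=\sum_{i}\alpha_i\beta_i-A(\alpha,\beta),\quad\text{where}\quad A(\alpha,\beta)=\sum_{a}\alpha_{s(a)}\beta_{t(a)}. \]
For representations $V$ and $X$, let $C(V,X)$ be the two-term complex
\[ C^0=\bigoplus_i\Hom(V_i,X_i)\ \xrightarrow{\ \partial\ }\ C^1=\bigoplus_a\Hom(V_{s(a)},X_{t(a)}),\qquad (\partial\psi)_a=X_a\psi_{s(a)}-\psi_{t(a)}V_a. \]
Its cohomology groups are $\Hom(V,X)$ and $\Ext^1(V,X)$. The orbit of $X\in R_\beta$ has codimension $\dim\Ext^1(X,X)$. For a subcomplex $E\subset C(V,X)$ we put $\chi(E)=\dim E^0-\dim E^1$. Then $\chi(C(V,X))=\langle\dv V,\dv X\rangle$ and
\begin{equation}\label{subcomplex}
\dim\Hom(V,X)\geq\chi(E).
\end{equation}

We shall use one count repeatedly. Let $N$ be a representation of dimension $\gamma$. The graded linear surjections $\varphi:\CC^\alpha\ra N$ form an open subset of a space of dimension $\sum_i\alpha_i\gamma_i$. For each of them, the $V\in R_\alpha$ which make $\varphi$ a homomorphism form an affine subspace of codimension $A(\alpha,\gamma)$. Therefore
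\begin{equation}\label{count}
\dim\{(V,\varphi): V\in R_\al, \ \varphi\in\Hom(V,N)\text{ surjective}\}\leq\dim R_\alpha+\langle\alpha,\gamma\rangle.
\end{equation}

\subsection{Moduli spaces}

A weight for a dimension vector $d$ is a homomorphism $\theta:\ZZ^{Q_0}\ra\ZZ$, written $\theta(\gamma)=\sum_i\theta_i\gamma_i$, with $\theta(d)=0$. We abbreviate $\theta(\dv N)$ to $\theta(N)$. A representation $X$ with $\theta(X)=0$ is $\theta$-semistable if $\theta(N)\leq0$ for all subrepresentations $N$. It is $\theta$-stable if it is nonzero and the inequality is strict for $N\neq0,X$. A function $F$ is semi-invariant of weight $\theta$ if
\[ F(g\cdot X)=\prod_i\det(g_i)^{-\theta_i}F(X). \]
By \cite{king}, a point of $R_d$ is $\theta$-semistable if and only if some polynomial semi-invariant of weight $k\theta$, with $k>0$, is nonzero there. Let $S_k$ be the space of these polynomials. The moduli space
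\[ M_\theta(d)=\Proj\bigoplus_{k\geq0}S_k \]
is irreducible or empty, and its points correspond to direct sums of $\theta$-stable representations. Over the stable locus, the quotient map is a principal bundle for $G_d/\CC^*$. If nonempty, this locus is smooth of dimension $1-\langle d,d\rangle$, with tangent space $\Ext^1(X,X)$ at $X$.

The character defined by $\theta$ is trivial on the automorphism group of any direct sum of $\theta$-stable representations. By Kempf's descent lemma \cite[Th\'eor\`eme 2.3]{dn} it therefore defines a line bundle $L_\theta$ on $M_\theta(d)$, and elements of $S_k$ are sections of $L_\theta^k$. On the stable locus, every weight $\eta$ defines a line bundle $L_\eta$ in the same way.

If $V\in R_\alpha$ and $\langle\alpha,d\rangle=0$, then the differential of $C(V,X)$ is a square matrix for $X\in R_d$. Its determinant $c^V(X)$ is a semi-invariant of weight $\langle\alpha,-\rangle$, which is nonzero precisely when $\Hom(V,X)=0$ \cite{schofield1}.

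\subsection{Homomorphisms from a general representation}

\begin{defn}
For a dimension vector $\alpha$ and a representation $X$, let
\[ \hom(\alpha,X)=\min_{V\in R_\alpha}\dim\Hom(V,X)\quad\text{and}\quad f(\alpha,X)=\max_{N\subset X}\langle\alpha,\dv N\rangle. \]
\end{defn}

The minimum is attained on a dense open subset of $R_\alpha$. We have $f(k\alpha,X)=kf(\alpha,X)$, and $\hom(\alpha,X)\geq f(\alpha,X)$ by (\ref{subcomplex}). The next statement is the asymptotic formula of \cite{cb}, applied to the opposite quiver.

\begin{thm}[Crawley-Boevey]\label{CB}
For all $\alpha$ and $X$, we have $\lim_{j\to\infty}\hom(j\alpha,X)/j=f(\alpha,X)$.
\end{thm}

The regularity lemma (see \cite{iqs} and \cite[$\S$2]{dm}) says that if $D_0,\dots,D_l$ are complex matrices of the same size, then for general $k\times k$ matrices $T_0,\dots,T_l$ the rank of $\sum_p D_p\otimes T_p$ is divisible by $k$.

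\begin{lemma}\label{divisible}
The integer $\hom(k\alpha,X)$ is divisible by $k$.
\end{lemma}
\begin{proof}
Write $\CC^{k\alpha}=\CC^\alpha\otimes\CC^k$. For $V\in R_{k\alpha}$, the differential of $C(V,X)$ has the form $D_0\otimes1+\sum_{p\geq1}D_p\otimes T_p$. Here the $D_p$ do not depend on $V$, and the $T_p$ are the transposes of the $k\times k$ blocks of $V$. Replacing $1$ by a general $T_0$ does not change the general rank, as one sees on multiplying by $1\otimes T_0^{-1}$. So the general rank is divisible by $k$, and so is $\dim C^0$.
\end{proof}

\section{A comparison of two measures of instability}\label{sec defect}

In this section we bound the difference between $\hom(\alpha,X)$ and $f(\alpha,X)$ in terms of how special $X$ is.

\begin{thm}\label{defect}
Let $Z\subset R_\beta$ be an irreducible closed subvariety of codimension $c$, and let $\alpha$ be a dimension vector. Then a general $X\in Z$ satisfies
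\[ \hom(\alpha,X)\leq f(\alpha,X)+\frac c3. \]
In particular, $\hom(\alpha,X)\leq f(\alpha,X)+\frac13\dim\Ext^1(X,X)$ for every representation $X$.
\end{thm}

The case $c=0$ is Schofield's formula \cite{schofield2}. The proof needs three lemmas.

\subsection{Generic configurations}

\begin{defn}
A configuration in $\CC^\alpha$ is a finite tuple $\bK=(K_1,\dots,K_l)$ of graded subspaces. Let $R_\bK\subset R_\alpha$ be the linear space of representations for which every $K_p$ is a subrepresentation. We say that $\bK$ is generic if $G_\alpha\cdot R_\bK$ is dense in $R_\alpha$.
\end{defn}

\begin{lemma}\label{scaling}
Let $\bK$ be a generic configuration, let $V\in R_\bK$, and let $M_1,\dots,M_l$ be subrepresentations of $X$. Let $B\subset C(V,X)$ be the subcomplex of maps which send $K_p$ into $M_p$ for all $p$. Then $\chi(B)\leq f(\alpha,X)$.
\end{lemma}
\begin{proof}
The action map $G_\alpha\times R_\bK\ra R_\alpha$ is dominant. By generic smoothness and equivariance, its differential is surjective at some point $(1,V_0)$; that is,
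\[ \partial C^0(V_0,V_0)+R_\bK=R_\alpha. \]
Tensoring with $\End(\CC^j)$ gives the same equality for the representation $V_0\otimes\CC^j$ and the configuration $\bK\otimes\CC^j$. Thus $\bK\otimes\CC^j$ is generic, and there is $W\in R_{\bK\otimes\CC^j}$ with $\dim\Hom(W,X)=\hom(j\alpha,X)$. The maps sending each $K_p\otimes\CC^j$ into $M_p$ form a subcomplex of $C(W,X)$ whose terms are $B^0\otimes(\CC^j)^*$ and $B^1\otimes(\CC^j)^*$. Hence $\hom(j\alpha,X)\geq j\chi(B)$ by (\ref{subcomplex}), and Theorem \ref{CB} finishes the proof.
\end{proof}

\subsection{Triples of subspaces}

We recall the classification of vector spaces with three subspaces, which is the case $D_4$ of Gabriel's theorem. Every such object is a direct sum of one-dimensional objects and of planes with three distinct lines. In particular, a general linear group has finitely many orbits on triples of subspaces.

\begin{lemma}\label{triples}
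Let $(U;U_1,U_2,U_3)$ and $(W;W_1,W_2,W_3)$ be vector spaces with three subspaces. Put $U_\cap=U_1\cap U_2$ and $U_+=U_1+U_2$, and likewise for $W$. For a linear map $u:U_3\ra W/W_3$, the following are equivalent:
\begin{enumerate}
\item $u$ is induced by a linear map $U\ra W$ sending $U_1$ into $W_1$ and $U_2$ into $W_2$.
\item $u(U_3\cap U_x)\subset(W_x+W_3)/W_3$ for each $x\in\{\cap,1,2,+\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly i) implies ii). Both conditions can be checked on the components of $u$ with respect to direct sum decompositions of the two objects. For the converse we may therefore assume that both objects are indecomposable and that $u\neq0$. Then $U_3$ and $W/W_3$ are lines.

If $U$ and $W$ are both lines, then $u$ itself is the required map. If $U$ is a line and $W$ is a plane, then $W_\cap=0$, so ii) gives $U_\cap=0$. By symmetry we may assume $U_2=0$, and we lift $u$ through the isomorphism $W_1\ra W/W_3$. Finally, if $U$ is a plane, then $U_3\subset U_+$, so $W_+\not\subset W_3$ by ii). By symmetry we may assume that $W_1\ra W/W_3$ is surjective. Lift $u$ to a map $U_3\ra W_1$, and extend it to $U=U_3\oplus U_2$ by zero on $U_2$.
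\end{proof}

\begin{lemma}\label{euler}
Let $N'$ and $N''$ be subrepresentations of $X$, and let $\varphi:V\ra X$ be a homomorphism with image $N$. Let $E\subset C(X,X)$ be the subcomplex of maps preserving $N'$ and $N''$, and let $F\subset E$ consist of those which also preserve $N$. Let $B\subset C(V,X)$ be the subcomplex of maps sending $\varphi^{-1}(P)$ into $P+N$ for each $P$ in the list
\begin{equation}\label{list}
0,\quad N'\cap N'',\quad N',\quad N'',\quad N'+N''.
\end{equation}
Then $\chi(B)=\langle\dv V,\dv N\rangle+\chi(E)-\chi(F)$.
\end{lemma}
\begin{proof}
The complex $B$ contains $C(V,N)$. The condition for $P=0$ says that an element of $B/C(V,N)$ factors through $\varphi$. So this quotient consists of the elements of $C(N,X/N)$ which send $N\cap P$ into $(P+N)/N$ for the other four $P$. By Lemma \ref{triples}, applied at each vertex and along each arrow, it is the image of the natural map $E\ra C(N,X/N)$. The kernel of this map is $F$.
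\end{proof}

\subsection{The proof of the comparison}

\begin{proof}[Proof of Theorem \ref{defect}]
Let $h$ be the minimum of $\dim\Hom(V,X)$ over $V\in R_\alpha$ and $X\in Z$. Let $\cH$ be the variety of tuples $(X,V_1,V_2,V_3,\varphi_1,\varphi_2,\varphi_3)$ with
\[ X\in Z,\qquad V_p\in R_\alpha,\qquad \dim\Hom(V_p,X)=h,\qquad \varphi_p\in\Hom(V_p,X). \]
It is a vector bundle of rank $3h$ over a dense open subset of $Z\times R_\alpha^3$. So it is irreducible, and
\begin{equation}\label{dimH}
\dim\cH=\dim R_\beta-c+3\dim R_\alpha+3h.
\end{equation}

At a point of $\cH$, let $N_p$ be the image of $\varphi_p$ and let $\gamma_p=\dv N_p$. For $0\leq p\leq3$, let $E_p\subset C(X,X)$ be the subcomplex of maps preserving $N_1,\dots,N_p$. For $p=1,2,3$, take $(N',N'')$ to be $(0,0)$, $(N_1,0)$ and $(N_1,N_2)$ respectively, and let $\bK_p$ be the configuration of preimages under $\varphi_p$ of the list (\ref{list}).

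The group $G_\beta$ has finitely many orbits on triples $(N_1,N_2,N_3)$ of graded subspaces. The configuration $\bK_p$ is determined by the flag $\ker\varphi_p\subset\varphi_p^{-1}(N')\subset\varphi_p^{-1}(N'+N'')$ together with the subspace $\varphi_p^{-1}(N'')$. By the Bruhat decomposition, it lies in one of finitely many $G_\alpha$-orbits. Hence there is a dense open subset $\cH^\circ\subset\cH$ on which the orbits of $(N_1,N_2,N_3)$, $\bK_1$, $\bK_2$ and $\bK_3$ are constant. From now on we consider only points of $\cH^\circ$.

The projection $\cH^\circ\ra R_\alpha$ given by $V_p$ is dominant, and its image lies in $G_\alpha\cdot R_{\bK_p}$. Thus $\bK_p$ is generic, and Lemmas \ref{scaling} and \ref{euler} give
\begin{equation}\label{step}
\langle\alpha,\gamma_p\rangle+\chi(E_{p-1})-\chi(E_p)\leq f(\alpha,X)\qquad(p=1,2,3).
\end{equation}

We now bound $\dim\cH^\circ$ by choosing the data in another order. The triple $(N_1,N_2,N_3)$ moves in an orbit of dimension $\dim G_\beta-\dim E_3^0$. Given the triple, $X$ lies in the vector space $E_3^1$. Given both, the pairs $(V_p,\varphi_p)$ are counted by (\ref{count}). Therefore
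\[ \dim\cH\leq\dim G_\beta-\chi(E_3)+3\dim R_\alpha+\sum_{p=1}^3\langle\alpha,\gamma_p\rangle. \]
We compare this with (\ref{dimH}) and use $\chi(E_0)=\dim G_\beta-\dim R_\beta$ to obtain
\[ 3h-c\leq\chi(E_0)-\chi(E_3)+\sum_{p=1}^3\langle\alpha,\gamma_p\rangle\leq3f(\alpha,X), \]
where the second inequality is the sum of the inequalities (\ref{step}). This holds for every $X$ in the image of $\cH^\circ$. That image contains a dense open subset of $Z$, and $\hom(\alpha,X)=h$ on it. For the last statement of the theorem, let $Z$ be the closure of the orbit of $X$.
\end{proof}

\begin{cor}\label{saturation}
Let $Z\subset R_\beta$ be an irreducible closed subvariety of codimension less than $3k$. Then $\hom(k\alpha,X)=kf(\alpha,X)$ for general $X\in Z$. In particular, this equality holds for any $X$ with $\dim\Ext^1(X,X)<3k$.
\end{cor}
\begin{proof}
The difference of the two sides is non-negative. It is less than $k$ by Theorem \ref{defect}, and divisible by $k$ by Lemma \ref{divisible}.
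\end{proof}

\section{Base loci of determinantal line bundles}\label{sec base}

\begin{thm}\label{base}
Let $Q$ be any quiver, suppose that $M=M_\theta(d)$ is nonempty of dimension $n$, and let $k\geq1$. Then
\begin{enumerate}
\item Every component of the common zero locus in $M$ of the semi-invariants of weight $k\theta$ has dimension at most $n-3k$.
\item If $k>n/3$, then $L_\theta^k$ is generated by these semi-invariants.
\end{enumerate}
\end{thm}
\begin{proof}
It suffices to prove i), and we may assume that all $d_i$ are positive. To allow for oriented cycles, we use the familiar passage to a bipartite quiver (cf.\ \cite{dz}). Let $Q^\flat$ have vertices $i'$ and $i''$ for each $i\in Q_0$, an arrow $i'\ra i''$ for each $i$, and an arrow $s(a)'\ra t(a)''$ for each $a\in Q_1$. A representation $Y$ of $Q$ gives a representation $Y^\flat$ of $Q^\flat$, with the identity maps on the arrows of the first kind and the maps $Y_a$ on the others.

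Let $q=\sum_i|\theta_i|d_i$, let $r_i$ be the number of arrows of $Q$ ending at $i$, and put
\[ \alpha_{i'}=q,\qquad\alpha_{i''}=\theta_i+qr_i. \]
These integers are non-negative. This is clear if $r_i>0$. If $r_i=0$, then the simple representation at $i$ is a quotient of a semistable representation, so $\theta_i\geq0$. For a subrepresentation $N$ of $Y^\flat$, with graded spaces $N'\subset N''\subset Y$ at the two sets of vertices, we have
\[ \langle\alpha,\dv N\rangle=\theta(N'')-q\dim(N''/N'). \]
Suppose that $Y$ is $\theta$-semistable of dimension $e\leq d$. If $N'=N''$, then $N''$ is a subrepresentation of $Y$ and the right hand side is at most $0$. If $N'\neq N''$, the same is true because $\theta(N'')\leq q$. Hence $f(\alpha,Y^\flat)=0$. Moreover, for $V\in R_{k\alpha}$ the function $X\mapsto c^V(X^\flat)$ on $R_d$ is a semi-invariant of weight $k\theta$.

For $0\neq e\leq d$, let $B_e\subset R_e$ be the set of $\theta$-stable $Y$ with $\hom(k\alpha,Y^\flat)>0$. It is $G_e$-invariant and closed in the stable locus. Consider the map which sends $(g,Y)\in G_e\times R_e$ to the representation of $Q^\flat$ with maps $g_i$ and $g_{t(a)}Y_a$. It is an open immersion into the space of representations of $Q^\flat$ of dimension $(e,e)$, and the image of $(g,Y)$ is isomorphic to $Y^\flat$. Let $B$ be an irreducible component of $B_e$. Applying Corollary \ref{saturation} to the closure of the image of $G_e\times B$, we find that $B$ has codimension at least $3k$. So the image $\overline B_e$ of $B_e$ in $M_\theta(e)$ is empty or has dimension at most $\dim M_\theta(e)-3k$.

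Let $X$ be a direct sum of stable representations which defines a point of $M$. If no summand belongs to any $B_e$, then a general $V\in R_{k\alpha}$ has $\Hom(V,X^\flat)=0$, and so $c^V(X^\flat)\neq0$. The common zero locus is thus contained in the union of the images of the sets $\overline B_e\times M_\theta(d-e)$ under the direct sum morphisms
\[ M_\theta(e)\times M_\theta(d-e)\ra M. \]
These morphisms have finite fibres, by the uniqueness of stable summands. Therefore $\dim M_\theta(e)+\dim M_\theta(d-e)\leq n$ whenever the product is nonempty, and i) follows.
\end{proof}

The usual argument with a system of parameters now bounds the degrees of generators in terms of $n$ alone.

\begin{cor}
If $Q$ is acyclic, then the ring $S=\bigoplus_{j\geq0}S_j$ of semi-invariants of weights $j\theta$ is generated by the $S_j$ with $j\leq(n+1)(\lfloor n/3\rfloor+1)$.
\end{cor}
\begin{proof}
We have $S_0=\CC$, and $S$ is the ring of invariants of a linear action of $G_d$ on $R_d\times\CC$. So it has rational singularities \cite{boutot}. In particular it is Cohen--Macaulay, and the degree $a$ of its Hilbert series is negative \cite{watanabe}. Let $k=\lfloor n/3\rfloor+1$. By Theorem \ref{base}, $n+1$ general elements of $S_k$ form a system of parameters. The quotient of $S$ by these elements vanishes in degrees above $a+(n+1)k$.
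\end{proof}

\begin{rmk}
Some dependence on $n$ is unavoidable: for each $k$, Derksen and Makam \cite[$\S$4]{dm} construct a semistable representation of a Kronecker quiver at which all semi-invariants of weight $k\theta$ vanish. The classical example for $k=1$ is given by a basis of the skew-symmetric $3\times3$ matrices, and there $n=10$.
\end{rmk}

\section{Fujita's very ampleness conjecture}\label{sec fujita}

In this section $Q$ is acyclic, all $d_i$ are positive, and $\theta_0$ is a weight for which every semistable representation of dimension $d$ is stable. We assume that $M=M_{\theta_0}(d)$ has dimension $n\geq1$. It is a smooth projective variety, and $n=1-\langle d,d\rangle$. We write $X\in M$ to mean that $X$ is a $\theta_0$-stable representation of dimension $d$.

\begin{thm}\label{fujita}
Suppose that one of the following holds:
\begin{enumerate}
\item $Q$ is a Kronecker quiver, with two vertices and any number of arrows.
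\item $n\geq4\|d\|^2$.
\end{enumerate}
Then $\omega_M\otimes L^m$ is very ample for every ample line bundle $L$ on $M$ and every $m\geq n+2$.
\end{thm}

Since $n=1-\|d\|^2+A(d,d)$, condition ii) holds as soon as $Q$ has at least $5\|d\|^2$ arrows. Projective spaces show that the bound on $m$ is sharp in both cases.

\subsection{Ample line bundles and weights}

The stable locus $R^{\rm s}\subset R_d$ is open in an affine space, and $G_d$ is connected. So every line bundle on $M$ has the form $L_\eta$ for some weight $\eta$ (see \cite{kkv}). Computing the determinant of the action of $G_d$ on $R_d$ gives $\omega_M=L_\kappa$, where
\begin{equation}\label{kappa}
\kappa(\gamma)=\langle\gamma,d\rangle-\langle d,\gamma\rangle=A(d,\gamma)-A(\gamma,d)
\end{equation}
(cf.\ \cite{frs}). The following standard lemma allows the unstable locus to contain divisors.

\begin{lemma}\label{ample}
If $L$ is ample, then $L\cong L_\theta$ for a weight $\theta$ whose stable and semistable loci in $R_d$ are both equal to $R^{\rm s}$.
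\end{lemma}
\begin{proof}
Write $L=L_\eta$. Let $F$ be the product of the equations of the divisorial components of $R_d\setminus R^{\rm s}$. It is a semi-invariant of some weight $\sigma$, and $L_\sigma$ is trivial. Choose a basis $\psi_1,\dots,\psi_l$ of the lattice of weights, and $b>0$ such that all the bundles $L_{b\eta\pm\psi_p}$ are globally generated. Choose finitely many generating sections of each. These are regular functions on $R^{\rm s}$, and they become polynomials after multiplication by $F^{bj}$ for some $j$.

Put $\theta=\eta+j\sigma$. Then every $X\in M$ is semistable for all the weights $b\theta\pm\psi_p$. If $N\neq0,X$ is a subrepresentation, then $\dv N$ is not proportional to $d$. So some $\psi_p(N)$ is nonzero, and $b\theta(N)\leq-|\psi_p(N)|<0$. Thus $X$ is $\theta$-stable. It follows that $M$ is an open subset of the irreducible variety $M_\theta(d)$. As $M$ is complete, it is all of $M_\theta(d)$, so there are no other $\theta$-semistable representations.
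\end{proof}

\subsection{A criterion for very ampleness}

Let $\eta$ be a weight for which every $X\in M$ is stable. As $Q$ is acyclic, we can write $\eta=\langle\alpha,-\rangle$ with $\alpha\in\ZZ^{Q_0}$. There is an $\eta$-semistable representation with full support, so $\alpha\in\NN^{Q_0}$ by \cite[$\S$2.3]{bdfhmt}.

\begin{lemma}\label{codim}
Let $T$ be a locally closed set of subrepresentations of dimension $\gamma\neq0$ of a fixed representation. The set of $V\in R_\alpha$ which have a quotient isomorphic to a member of $T$ has codimension at least $1-\eta(\gamma)-\dim T$. If $T=\{N\}$, then the codimension is at least $\dim\End(N)-\eta(N)$.
\end{lemma}
\begin{proof}
By (\ref{count}), the triples $(N,V,\varphi)$ with $N\in T$ and $\varphi:V\ra N$ surjective form a variety of dimension at most $\dim T+\dim R_\alpha+\eta(\gamma)$. For fixed $N$ and $V$, the automorphism group of $N$ acts freely on the surjections $\varphi$.
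\end{proof}

\begin{defn}
A \emph{double} is an extension $0\ra X\ra Y\ra X'\ra0$ with $X,X'\in M$, such that either the extension splits or $X'=X$. For a double $Y$, let $\Sigma(Y)$ be the set of $V\in R_\alpha$ which admit a homomorphism to $Y$ whose image $N$ has $\eta(N)<0$.
\end{defn}

\begin{prop}\label{criterion}
If $\Sigma(Y)$ has codimension at least $2$ for every double $Y$, then $L_\eta$ is very ample.
\end{prop}
\begin{proof}
Fix $X\in M$ and let $\Theta_X=\{V\in R_\alpha:c^V(X)=0\}$. We first show that $0\in\Theta_X$. If not, then the map $X_i\ra\bigoplus_{s(a)=i}X_{t(a)}$ is bijective whenever $\alpha_i>0$. Choose a sink $j$; then $\alpha_j=0$. Let $N_j$ be a line in $X_j$, and let $N_i=0$ at the other vertices with $\alpha_i=0$. At the vertices with $\alpha_i>0$, define $N_i$ recursively as the preimage of $\bigoplus_{s(a)=i}N_{t(a)}$. This gives a nonzero subrepresentation $N$ with $\eta(N)=0$ and $\langle\dv N,\dv N\rangle=1$. By stability $N=X$, so $n=0$, contrary to our assumption. Hence $\Theta_X$ is nonempty and has codimension at most $1$.

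Let $Y$ be a double. Since $\dim\End(Y)\geq2$, the $V$ which surject onto $Y$ have codimension at least $2$ by Lemma \ref{codim}. Given finitely many doubles, we can therefore find $V\in\Theta_X$ such that every homomorphism from $V$ to one of them has as its image a proper subrepresentation $N$ with $\eta(N)=0$. Such an $N$ is a subobject in the abelian category of $\eta$-semistable representations, in which $X$ and $X'$ are simple.

Suppose that $X'\not\cong X$, and choose $V$ for the double $X\oplus X'$. There is a nonzero homomorphism $V\ra X$. If there were also a nonzero homomorphism $V\ra X'$, then together they would give a surjection onto $X\oplus X'$. So $c^V$ vanishes at $X$ but not at $X'$. This shows that $L_\eta$ is globally generated and separates points.

A nonzero tangent vector at $X$ is a deformation $Y$ of $X$ over $\CC[\epsilon]/(\epsilon^2)$ which is nonsplit as an extension of $X$ by $X$. Choose $V$ for the two doubles $X\oplus X$ and $Y$. The first gives $\dim\Hom(V,X)=1$. The only proper nonzero subobject of $Y$ is $X$, so $\dim\Hom(V,Y)=1$ as well. The differential of $C(V,Y)$ is then a square matrix over $\CC[\epsilon]/(\epsilon^2)$ whose kernel is one-dimensional. By the Smith normal form, its determinant is a nonzero multiple of $\epsilon$. Thus $c^V$ vanishes at $X$ and has nonzero derivative in the given direction.
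\end{proof}

\subsection{Kronecker moduli spaces}

\begin{proof}[Proof of Theorem \ref{fujita} i)]
Let $Q$ have $r$ arrows from the vertex $1$ to the vertex $2$, and let $d=(a,b)$. The integers $a$ and $b$ are coprime. Indeed, $n\geq1$ means that $a^2+b^2\leq rab$, and every dimension vector satisfying this inequality carries semistable representations. Duality and the reflection functor identify $M$ with the moduli spaces for $(b,a)$ and $(a,ra-b)$; for these facts see \cite{drezet}. By minimising $a+b$ we may assume that $a\leq b\leq ra/2$.

The lattice of weights is generated by $\theta=(b,-a)$, and $\kappa=-r\theta$ by (\ref{kappa}). By Lemma \ref{ample}, $L$ is a positive power of $L_\theta$. So $\omega_M\otimes L^m=L_{k\theta}$ with $k\geq n+2-r$. The expression
\[ n+2-r-a^2=rab-2a^2-b^2+3-r \]
increases with $b$ on the interval $[a,ra/2]$, and at $b=a$ it equals $(r-3)(a^2-1)$. This is non-negative, because $r\geq3$ unless $a=b=1$. Hence $k\geq a^2$.

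If $a=1$, then $M$ is a Grassmannian and $L_\theta$ is the Pl\"ucker bundle, so we are done. Assume $a\geq2$. We check the hypothesis of Proposition \ref{criterion} for $\eta=k\theta$. By Lemma \ref{codim}, the $V$ which have the simple representation at the vertex $2$ as a quotient have codimension at least $1+ka$. For any other $V$, the image $N$ of a homomorphism to a double $Y$ is generated by its subspace $N_1\subset Y_1$. The subrepresentations of $Y$ of dimension $(x,y)$ with this property form a family of dimension at most $x(2a-x)$. So, when $\theta(x,y)<0$, the corresponding $V$ have codimension at least
\[ 1+k|bx-ay|-x(2a-x). \]
If $x\neq a$, this is at least $1+k-(a^2-1)\geq2$. If $x=a$, then $a$ divides $bx-ay$, and it is at least $1+ka-a^2\geq2$.
\end{proof}

\subsection{Quivers with many arrows}

We now put $D=\|d\|^2$ and assume that $n\geq4D$. Choose $\theta$ for $L$ as in Lemma \ref{ample}, fix $m\geq n+2$, and let $\eta=m\theta+\kappa$. Then $L_\eta=\omega_M\otimes L^m$.

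\begin{defn}
A subrepresentation $N\neq0,X$ of $X\in M$ is \emph{critical} if $\eta(N)\geq-D$.
\end{defn}

Let $N$ be critical of dimension $\gamma$, and put $\delta=d-\gamma$. We have
\[ m|\theta(N)|-D\leq\kappa(\gamma)=A(d,d)-A(d,\delta)-A(\gamma,d),\qquad A(d,d)=n-1+D. \]
Since $n\geq4D$, it follows that
\begin{equation}\label{critical}
\theta(N)=-1,\qquad A(d,\delta)+A(\gamma,d)<2D,\qquad A(\delta,\gamma)\geq\kappa(\gamma)>3D.
\end{equation}
As $X$ is $\theta$-stable and $\theta$ takes integer values, $\theta\leq-1$ on the nonzero subrepresentations of $N$, and $\theta\geq1$ on the nonzero quotients of $X/N$. Hence $\theta\leq0$ on the proper subrepresentations of $X/N$. An endomorphism of $N$ cannot have both a nonzero kernel and a nonzero image, since their weights add up to $-1$. So $\End(N)=\CC$, and dually $\End(X/N)=\CC$.

\begin{lemma}\label{nohom}
If $N\subset X$ and $N'\subset X'$ are critical, then $\Hom(N',X/N)=0$.
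\end{lemma}
\begin{proof}
Let $\gamma$ and $\delta$ be as above, and let $\gamma'=\dv N'$. Suppose that some homomorphism has image $I\neq0$, of dimension $\iota$. Put $B=(X/N)/I$. Since $\iota\leq\gamma'$ and $\iota\leq\delta$, the inequalities (\ref{critical}) for $N'$ and $N$ give $A(\iota,d)<2D$ and $A(d,\iota)<2D$. Therefore
\[ \langle\delta-\iota,\gamma\rangle\leq D-A(\delta,\gamma)+A(\iota,\gamma)<D-3D+2D=0. \]
In particular $B\neq0$, and there is a nonsplit extension $0\ra N\ra X''\ra B\ra0$. Also $\iota\neq\gamma'$, because $A(d,\gamma')>3D$. Thus $N'\ra I$ has a nonzero kernel, and so $\theta(I)\geq0$. On the other hand, every subrepresentation of $I$ is a proper subrepresentation of $X/N$, and has $\theta\leq0$. We conclude that $I$ is $\theta$-semistable and that $\theta(B)=1$.

We claim that $X''$ is also $\theta$-semistable. Let $U\subset X''$ be a subrepresentation, with image $\overline U$ in $B$. If $\overline U\neq B$, then $\theta(\overline U)\leq0$ and $\theta(U\cap N)\leq0$. If $\overline U=B$, then $U\cap N\neq0$ because the extension does not split, and so $\theta(U)\leq1-1=0$. This proves the claim. Now $X''\oplus I$ has dimension $d$ and is $\theta$-semistable but not stable, which contradicts Lemma \ref{ample}.
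\end{proof}

\begin{cor}\label{consequences}
Let $X,X'\in M$. Then
\begin{enumerate}
\item $X$ has finitely many critical subrepresentations.
\item $X$ is $\eta$-stable.
\item If $N\subset X$ is critical, then $\dim\Hom(X',X/N)\leq1$.
\end{enumerate}
\end{cor}
\begin{proof}
The tangent space at $N$ to the Grassmannian of subrepresentations of $X$ is $\Hom(N,X/N)$. For critical $N$ it vanishes by Lemma \ref{nohom}, which gives i).

For ii) we need only consider a critical $N$. We have $\langle\gamma,\delta\rangle\leq0$ by Lemma \ref{nohom}. We also have $\langle\gamma,\gamma\rangle\leq1$ and $\langle\delta,\delta\rangle\leq1$, since $N$ and $X/N$ have only scalar endomorphisms. Expanding $n=1-\langle\gamma+\delta,\gamma+\delta\rangle$ gives
\[ \kappa(\gamma)=\langle\gamma,\delta\rangle-\langle\delta,\gamma\rangle=n-1+\langle\gamma,\gamma\rangle+\langle\delta,\delta\rangle+2\langle\gamma,\delta\rangle\leq n+1. \]
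Hence $\eta(N)=-m+\kappa(\gamma)\leq-1$.

For iii), the image of a nonzero homomorphism $\pi:X'\ra X/N$ has $\theta\geq1$, so $\pi$ is surjective. Its kernel has dimension $\gamma$ and is therefore critical. By Lemma \ref{nohom}, every homomorphism $X'\ra X/N$ factors through $\pi$, and so is a multiple of $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fujita} ii)]
By Corollary \ref{consequences} ii) and Proposition \ref{criterion}, it remains to bound $\Sigma(Y)$ for a double
\[ 0\ra X\xrightarrow{\ i\ }Y\xrightarrow{\ p\ }X'\ra0. \]
Let $N\subset Y$ be a subrepresentation with $\eta(N)<0$. Put $N_1=N\cap X$ and $N_2=p(N)$. Then $\eta(N)=\eta(N_1)+\eta(N_2)$, and both terms are at most $0$.

Suppose first that $\eta(N)<-D$. The subrepresentations of $Y$ of dimension $\gamma=\dv N$ form a variety of dimension at most $\sum_j\gamma_j(2d_j-\gamma_j)\leq D$. By Lemma \ref{codim}, the $V$ having one of them as a quotient have codimension at least $1+(D+1)-D=2$.

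Otherwise, each of $N_1$ and $N_2$ is zero, critical, or the whole representation. By Corollary \ref{consequences} i), there are finitely many such pairs $(N_1,N_2)$. We claim that each pair arises from only finitely many isomorphism classes of $N$.

This is clear if $N_1=0$, since then $N\cong N_2$. In general, the set of $N$ giving rise to $(N_1,N_2)$ is empty or a torsor under $\Hom(N_2,X/N_1)$. This group vanishes if $N_1=X$ or $N_2=0$. By Lemma \ref{nohom} it also vanishes if $N_1$ and $N_2$ are both critical.

In the remaining case $N_1$ is critical and $N_2=X'$. Then $N$ is the kernel of a homomorphism $\tilde\pi:Y\ra X/N_1$ which extends the projection $\pi:X\ra X/N_1$. Recall that $\dim\Hom(X',X/N_1)\leq1$. If $Y=X\oplus X'$, then rescaling $X'$ leaves at most two possibilities for $\tilde\pi$. If $X'=X$, then every extension of $\pi$ has the form
\[ \tilde\pi+z\,\pi p=\tilde\pi\circ(1+z\,ip)\qquad(z\in\CC), \]
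and $1+z\,ip$ is an automorphism of $Y$. This proves the claim.

By Lemma \ref{codim}, each of these finitely many isomorphism classes contributes a subset of $R_\alpha$ of codimension at least $1-\eta(N)\geq2$. Thus $\Sigma(Y)$ has codimension at least $2$, and $\omega_M\otimes L^m$ is very ample.
\end{proof}

\end{document}
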